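\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\nc}{\newcommand}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}} \nc{\EE}{\mathbb{E}}
\nc{\Tri}{\mathcal{T}} \nc{\Pow}{\mathcal{P}} \nc{\mJ}{\mathrm{J}}
\nc{\bfA}{\mathbf{A}} \nc{\bfB}{\mathbf{B}} \nc{\bfD}{\mathbf{D}}
\nc{\bfI}{\mathbf{I}} \nc{\bfK}{\mathbf{K}} \nc{\bfM}{\mathbf{M}}
\nc{\bfP}{\mathbf{P}} \nc{\bfQ}{\mathbf{Q}} \nc{\bfS}{\mathbf{S}}
\nc{\bfT}{\mathbf{T}} \nc{\bfPi}{\boldsymbol{\Pi}}
\nc{\bb}{\boldsymbol{b}} \nc{\be}{\boldsymbol{e}} \nc{\bff}{\boldsymbol{f}}
\nc{\bp}{\boldsymbol{p}} \nc{\br}{\boldsymbol{r}} \nc{\bx}{\boldsymbol{x}}
\nc{\bv}{\boldsymbol{v}} \nc{\bxi}{\boldsymbol{\xi}}
\nc{\curl}{\operatorname{curl}} \nc{\cov}{\operatorname{cov}}
\nc{\re}{\operatorname{Re}} \nc{\im}{\operatorname{Im}}
\nc{\tn}[1]{|\!|\!|#1|\!|\!|}
\nc{\pf}{\noindent\textbf{Proof:}\par}
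\nc{\epf}{\hfill$\Box$\par\medskip}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\title{Mesh- and frequency-uniform convergence of non-overlapping\\
Schwarz methods for time-harmonic electromagnetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove convergence rates for non-overlapping Schwarz methods, applied to edge
element discretizations of Maxwell's equations, that are uniform in the mesh
size and in the wavenumber $\kappa$. The zeroth-order impedance conditions of
Despr\'es suffice when the partition is a randomly translated grid of step $H$.
On a single such grid, the outgoing field and all linear outputs converge at an
explicit algebraic rate, which is sharp for the outgoing field. Restarted on
independent translates with a small absorption, the method converges
geometrically in the energy norm to the solution of the original problem. It
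needs $O(1/(\beta\kappa H))$ iterations per digit, where $\beta$ is the discrete
inf-sup constant, whatever the material contrast. Finally, in every bounded
medium, however trapping, this method and the nonlocal Optimized Schwarz Method
with $\mJ$ subdomains compute scattered fields to fixed accuracy in
$O(\mJ^{1/3})$ iterations, on average over frequency and incidence.
\end{abstract}

\section*{Introduction}

The algorithm of Despr\'es \cite{Despres,DJR} solves a wave problem on
non-overlapping subdomains coupled by impedance conditions. An energy identity
guarantees its convergence but provides no rate, and the convergence observed
with local impedance operators deteriorates under mesh refinement. This has led
to nonlocal impedance operators \cite{CGJ,CJL} and, in the presence of
cross-points, to a nonlocal exchange between subdomains \cite{Claeys21,CP}; see
\cite{Pechstein} for a unified account. Claeys, Collino and Parolin \cite{CCP}
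developed this strategy for Maxwell's equations in heterogeneous media and
proved that the resulting skeleton equation is coercive. In their experiments,
the iteration count of the local method grows almost linearly under refinement.
The counts of both methods grow with the wavenumber, and like $\mJ^{1/3}$ with
the number $\mJ$ of subdomains in three dimensions.

The dependence on the wavenumber is poorly understood. Estimates for the
nonlocal method, including the recent ones of \cite{Claeys26}, rest on the
inf-sup constant of the skeleton equation, which degenerates at high frequency.
More is known for one-level overlapping methods. For the Helmholtz equation the
results concern problems with absorption \cite{GSZ}, strip decompositions
\cite{GGGLS1}, or smooth non-trapping media with a fixed decomposition and
perfectly matched layers \cite{GGGLS2}. For Maxwell's equations, \cite{CGSY}
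treats strips under assumptions on impedance-to-impedance maps. The two-level
methods known to be robust use coarse spaces of dimension at least of order
$\kappa^3$, see the review in \cite{Xie}. Under strong trapping, the solution
operator is polynomially bounded at most frequencies \cite{LSW}, but the known
\textsc{gmres} bounds still grow with $\kappa$ \cite{MGSS}. We know of no rate
for a one-level non-overlapping method for Maxwell's equations without absorption
that is uniform in both the mesh size and the wavenumber.

We obtain three such results. All of them come from bounding the error after $n$
iterations by the energy that the initial error carries near the interfaces,
divided by $n$.

First, a given field has little energy near most translates of a grid. On a
randomly translated grid of step $H$, the unmodified algorithm of Despr\'es
therefore computes the outgoing field and any given linear output at a rate that
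involves only $\kappa Hn$ and the energies of the direct and adjoint solutions
(Theorem~\ref{thm:single}). This holds for every source, frequency and passive
medium.

Second, drawing a new translate at each restart gives geometric convergence in
the energy norm (Theorem~\ref{thm:geom}). The transmission matrix may be diagonal
and the exchange is then between neighbours only. One digit costs
$O(1/(\beta\kappa H))$ iterations. With the non-trapping scaling
$\beta\simeq1/(\kappa L)$ in a domain of diameter $L$, this is $O(L/H)$, the
number of steps needed to cross the partition. Neither nonlocal operators, nor
overlap, nor a coarse space are needed to reach it.

Third, we remove all stability assumptions. For every bounded medium, on average
over an octave of frequencies and over the incident direction, the mean-square
error on the scattered field is $O(\mJ^{1/3}/n)$ (Theorem~\ref{thm:trap}). This
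covers the nonlocal method of \cite{CCP} on a fixed partition with irregular
subdomains.

Several ingredients come from elsewhere. Random shifts of a grid derive from a
standard device in approximation algorithms \cite{HM}. Artificial absorption is
the idea of the shifted Laplacian \cite{EVO,GGS}, and displaced interfaces appear
in the sweeping method of \cite{Stolk}. The third result is inspired by the
invariance of the mean dwell time of waves in complex media \cite{BF,Pierrat} and
by sum rules for the local density of states \cite{BL}.

Section~\ref{sec:setting} recalls the skeleton formulation, and
Section~\ref{sec:gmres} bounds the error of \textsc{gmres} without any inf-sup
constant. Randomly translated partitions are studied in Section~\ref{sec:random}
and trapping media in Section~\ref{sec:trap}. Section~\ref{sec:sharp} shows that
the rate $1/n$ on a single partition is sharp.

\section{Sub-domain partitioning and skeleton formulation}\label{sec:setting}

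\subsection{Mesh and model problem}
Let $\Omega\subset\RR^3$ be a bounded Lipschitz polyhedron and $\Tri$ a conforming
mesh of closed tetrahedra $\tau$, of diameters $h_\tau$, with shape-regularity
constant at most $C_0$. Let $\mathcal N(\tau)$ be the lowest-order N\'ed\'elec
space on $\tau$. We write $V$ for the conforming edge element space, with basis
$(\varphi_e)$ dual to the edge integrals, and $W=\prod_\tau\mathcal N(\tau)\supset V$
for the fully discontinuous one. On $W$ we consider $a=\sum_\tau a_\tau$, where
\[
a_\tau(u,v)=\int_\tau \nu\curl u\cdot\curl\bar v-\kappa^2\epsilon u\cdot\bar v
-\imath\kappa\int_{\partial\tau\cap\partial\Omega}\gamma\,u_T\cdot\bar v_T .
\]
Here $u_T$ is the tangential trace, and the admittance $\gamma\ge0$ is constant
on each boundary face of the mesh. The inverse permeability $\nu$ and the
permittivity $\epsilon$ are measurable, scalar or matrix valued, and passive:
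$\im\nu\le0\le\im\epsilon$. For matrices, $\re$ and $\im$ refer to the Hermitian
decomposition. We assume that each element carries reference values
$\nu_\tau,\epsilon_\tau>0$ such that, on $\tau$,
\begin{equation}\label{hyp}
\begin{gathered}
\re\nu\ge\nu_\tau/C_0,\quad|\nu|\le C_0\nu_\tau,\qquad
\re\epsilon\ge\epsilon_\tau/C_0,\quad|\epsilon|\le C_0\epsilon_\tau,\\
\gamma\le C_0Y_\tau,\qquad \kappa h_\tau\le c_\tau\le C_0,\qquad\text{where}\quad
c_\tau=(\nu_\tau/\epsilon_\tau)^{1/2},\quad Y_\tau=(\nu_\tau\epsilon_\tau)^{1/2}.
\end{gathered}
\end{equation}
Thus the wave speed is bounded and the mesh resolves the local wavelength. No
relation is imposed between different elements, so the contrast is arbitrary.
Bounded, uniformly positive coefficients are covered by the choice
$\nu_\tau=\epsilon_\tau=1$. The notation $\lesssim$ hides constants that depend
on $C_0$ only, unless stated otherwise.

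The energy scalar product and the dissipated power are defined on $W$ by
\[
(u,v)=\sum_\tau(u,v)_\tau,\qquad
(u,v)_\tau=\int_\tau\nu_\tau\curl u\cdot\curl\bar v+\kappa^2\epsilon_\tau u\cdot\bar v,
\qquad \Pow(v)=-\im a(v,v).
\]
We write $\|v\|$ for the energy norm and $\|v\|_U$ for its restriction to a set
$U$. Passivity gives $\Pow(v)\ge\kappa\int_{\partial\Omega}\gamma|v_T|^2$. We
also set $\tn{v}^2=\|v\|^2+\kappa\int_{\partial\Omega}\gamma|v_T|^2$. Given an
antilinear form $\ell$, the problem is to
\begin{equation}\label{pb}
\text{find }u\in V\text{ such that}\quad a(u,v)=\ell(v)\quad\forall v\in V.
\end{equation}
We assume that it is uniquely solvable, that is,
$\beta:=\inf_{w\in V}\sup_{v\in V}|a(w,v)|/(\|w\|\|v\|)>0$.

\subsection{The skeleton formulation}
Split $\Tri$ into sets of elements $\Omega_1,\dots,\Omega_\mJ$, with no condition
on their shapes. The skeleton $\Sigma$ consists of the edges that belong to at
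least two subdomains, and $\Gamma_j$ of those edges of $\Sigma$ that belong to
$\Omega_j$. Let $V_\oplus\subset W$ be the space of fields that are conforming in
each subdomain, identified with their vectors of degrees of freedom. Let $\bfA$
be the block diagonal matrix of $a$ on $V_\oplus$, and $\bff$ any vector with
$v^*\bff=\ell(v)$ for all $v\in V$. The multi-trace space is
$X=\prod_j\CC^{\Gamma_j}$. The boolean matrix $\bfB:V_\oplus\to X$ extracts the
skeleton unknowns, and $\bfQ:\CC^\Sigma\to X$ copies each value to all the
subdomains sharing the edge. A linear form on $V_\oplus$ vanishes on $V$ exactly
when it reads $v\mapsto\bxi^*\bfB v$ with $\bfQ^\top\bxi=0$.

A transmission matrix is a real symmetric positive definite matrix
$\bfT=\mathrm{diag}(\bfT_1,\dots,\bfT_\mJ)$ on $X$. It defines the scalar product
$(\bx,\bv)_\bfT=\bv^*\bfT\bx$, the $\bfT$-orthogonal projection $\bfP$ onto the
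range of $\bfQ$, and the isometry $\bfPi=2\bfP-\bfI$. With
$\bfA_\bfT=\bfA-\imath\bfB^\top\bfT\bfB$, set
\[
u(\bp)=\bfA_\bfT^{-1}(\bfB^\top\bfT\bp+\bff),\qquad
\bfS=\bfI+2\imath\bfB\bfA_\bfT^{-1}\bfB^\top\bfT,\qquad
\bb=-2\imath\bfPi\bfB\bfA_\bfT^{-1}\bff .
\]
The skeleton equation is $\bfM\bp=\bb$, with $\bfM=\bfI+\bfPi\bfS$. We use the
following facts from \cite[\S3.2, Lemmas 5 and 7, Proposition 1]{CCP}. Their
proofs only require $\beta>0$ and $\Pow\ge0$. The matrices $\bfA_\bfT$ and $\bfM$
are invertible. The solution $\bp_\star$ of the skeleton equation satisfies
\begin{equation}\label{pstar}
u(\bp_\star)=u,\qquad \bp_\star=\bfT^{-1}\bfB(\bfA u-\bff)-\imath\bfB u .
\end{equation}
Finally, for any $\bp\in X$ and $\be=\bp_\star-\bp$, we have the energy identity
\begin{equation}\label{energy}
\|\be\|_\bfT^2-\|\bfPi\bfS\be\|_\bfT^2=4\,\Pow\big(u-u(\bp)\big).
\end{equation}

\subsection{Transmission matrices}
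Let $\bfD$ be the diagonal matrix on $X$ with entries
$\bfD_{j,e}=\kappa\sum_\tau Y_\tau$, the sum running over the elements of
$\Omega_j$ that contain $e$. We call $\bfT$ \emph{local} if
$\bfD/C_0\le\bfT\le C_0\bfD$. For $\bfT=\bfD$, the projection $\bfP$ is a weighted
average taken edge by edge, so only neighbours communicate, even at
cross-points. When $\nu_\tau=\epsilon_\tau=1$, a scaling argument shows that the
matrix of Despr\'es is local for $C_0$ large enough. This is the matrix of
$\kappa\int u_T\cdot\bar v_T$ on the interfaces of each subdomain.

We call $\bfT$ \emph{nonlocal} if $\|\bx\|_\bfT^2$ is within a factor $C_0$ of
$\min\{\tn{w}^2:\ w\in V_\oplus,\ \bfB w=\bx\}$ for all $\bx\in X$. This is the
Schur complement choice of \cite[\S4.2]{CCP}, with the whole of $\Omega$ as
auxiliary domain.

\section{Convergence in terms of the skeleton energy}\label{sec:gmres}

Let $\bp^n$ be the $n$-th iterate of \textsc{gmres} for $\bfM\bp=\bb$, in the
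scalar product induced by $\bfT$ and started from $\bp^0$. Set $u^n=u(\bp^n)$,
$\be^n=\bp_\star-\bp^n$ and $\br^n=\bfM\be^n$. The first bound below is known
for the Halpern iteration \cite{Lieder}. The second one controls the error, which
is what we need.

\begin{lem}\label{lem:gmres}
For every transmission matrix and every $n\ge0$,
\[
\|\br^n\|_\bfT\le\frac{2\|\be^0\|_\bfT}{n+1},\qquad
\Pow(u-u^n)\le\frac{\|\be^0\|_\bfT^2}{4(n+1)} .
\]
\end{lem}
\pf
We may assume $\br^n\ne0$. Identity \eqref{energy} shows that $\bfI-\bfM$ is a
contraction, so
\begin{equation}\label{cocoer}
\re(\bx,\bfM\bx)_\bfT\ge\tfrac12\|\bfM\bx\|_\bfT^2\qquad\forall\bx\in X.
\end{equation}
Let $\mathcal K=\mathrm{span}\{\bfM^k\br^0,\ k<n\}$. We have
$\bp^n-\bp^0=q(\bfM)\br^0$ with $\deg q<n$, and $\br^n=\pi(\bfM)\br^0$ with
$\pi(\lambda)=1-\lambda q(\lambda)$. Moreover $\br^n$ is orthogonal to
$\bfM\mathcal K$. If $\deg\pi<n$, then $\br^n\in\mathcal K$, and \eqref{cocoer}
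gives $\br^n=0$. Hence $\pi(\lambda)=\prod_{k=1}^n(1-\lambda/\lambda_k)$.

For each $k$, write $\br^n=\bx-\bfM\bx/\lambda_k$ with
$\bx\in\mathcal K\setminus\{0\}$. Orthogonality to $\bfM\bx$ gives
$1/\lambda_k=(\bx,\bfM\bx)_\bfT/\|\bfM\bx\|_\bfT^2$. By \eqref{cocoer},
$\re q(0)=\sum_k\re(1/\lambda_k)\ge n/2$. The vectors $\br^0-\br^n$ and
$q(\bfM)\br^0-q(0)\br^0$ lie in $\bfM\mathcal K$, so
$(\be^0-\be^n,\br^n)_\bfT=q(0)\|\br^n\|_\bfT^2$. Now \eqref{energy} yields
\[
0\le4\Pow(u-u^n)=2\re(\be^n,\br^n)_\bfT-\|\br^n\|_\bfT^2
\le2\|\be^0\|_\bfT\|\br^n\|_\bfT-(n+1)\|\br^n\|_\bfT^2 .
\]
The right-hand side is nonnegative, which is the first claim. It is at most
$\|\be^0\|_\bfT^2/(n+1)$, which is the second.
\epf

The same bounds hold if $\bp^n$ is the mean of the first $n+1$ terms of the plain
iteration $\bp\mapsto\bb-\bfPi\bfS\bp$ started from $\bp^0$. Indeed the residuals
telescope, the identities \eqref{energy} telescope, and $\Pow$ is convex. All the
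upper bounds of this paper therefore apply to this iteration as well.

Next we turn to linear outputs. Given $\psi\in W$, let $z\in V$ solve the adjoint
problem
\begin{equation}\label{adjoint}
a(v,z)=(v,\psi)\qquad\forall v\in V.
\end{equation}
Then $a(v,z)-(v,\psi)=\bxi^*\bfB v$ on $V_\oplus$, for some $\bxi\in X$ with
$\bfQ^\top\bxi=0$.

\begin{lem}\label{lem:output}
We have $|(u-u^n,\psi)|\le\frac12\|\br^n\|_\bfT
\big(\|\bfB z\|_\bfT^2+\|\bxi\|_{\bfT^{-1}}^2\big)^{1/2}$.
\end{lem}
\pf
Set $w=u-u^n$ and $\bv=\be^n+\imath\bfB w$. Then $\bfA w=\bfB^\top\bfT\bv$ and
$\bfS\be^n=\be^n+2\imath\bfB w$. The second relation gives
$\br^n=2\bfP\bv-2\imath(\bfI-\bfP)\bfB w$, which is an orthogonal sum. Since
$\bfP\bfB z=\bfB z$ and $\bfP\bfT^{-1}\bxi=0$, the first relation gives
\[
(w,\psi)=a(w,z)-\bxi^*\bfB w
=(\bfP\bv,\bfB z)_\bfT-\big((\bfI-\bfP)\bfB w,\bfT^{-1}\bxi\big)_\bfT .
\]
We conclude by the Cauchy--Schwarz inequality.
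\epf

\section{Randomly translated partitions}\label{sec:random}

In this section $\bfT$ is local.

\subsection{The skeleton energy}
Any field $y\in W$ provides an initial guess on any partition. For
$e\in\Gamma_j$, with sums over the elements of $\Omega_j$ that contain $e$, put
\[
\boldsymbol\alpha(y)_{j,e}=\sum_\tau a_\tau(y,\varphi_e),\qquad
\boldsymbol m(y)_{j,e}=\frac{\sum_\tau Y_\tau\,y_{\tau,e}}{\sum_\tau Y_\tau},\qquad
\bp(y)=\bfT^{-1}\big(\boldsymbol\alpha(y)-\bfB\bff\big)-\imath\,\boldsymbol m(y),
\]
where $y_{\tau,e}$ is the degree of freedom of $y|_\tau$ on $e$. By \eqref{pstar}
we have $\bp(u)=\bp_\star$. Note that $\bp(0)=0$ if $\bff$ vanishes on the
skeleton. Let $\Tri_\Sigma$ be the set of elements with an edge in $\Sigma$, and
\[
[v]_\Sigma^2=\sum_{\tau\in\Tri_\Sigma}\frac{\|v\|_\tau^2}{\kappa h_\tau}.
\]

\begin{lem}\label{lem:layer}
We have $\|\bp_\star-\bp(y)\|_\bfT\lesssim[u-y]_\Sigma$ and
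$\|\bfB z\|_\bfT+\|\bxi\|_{\bfT^{-1}}\lesssim[z]_\Sigma+[\psi]_\Sigma$.
\end{lem}
\pf
Let $v\in\mathcal N(\tau)$ and let $e$ be an edge of $\tau$. By scaling,
$|v_{\tau,e}|^2+\|v\|^2_{L^2(\partial\tau)}\lesssim h_\tau^{-1}\|v\|_{L^2(\tau)}^2$
and $\|\varphi_e\|_{L^2(\partial\tau)}\lesssim1$. Also
$\|\varphi_e\|_\tau^2\lesssim\nu_\tau/h_\tau+\kappa^2\epsilon_\tau h_\tau
\lesssim\nu_\tau/h_\tau$ by \eqref{hyp}. As
$\gamma^2\lesssim\nu_\tau\epsilon_\tau$, we obtain
\[
\kappa Y_\tau|v_{\tau,e}|^2+
\frac{|a_\tau(v,\varphi_e)|^2+|a_\tau(\varphi_e,v)|^2+|(\varphi_e,v)_\tau|^2}{\kappa Y_\tau}
\lesssim\frac{c_\tau}{\kappa h_\tau}\|v\|_\tau^2
\lesssim\frac{\|v\|_\tau^2}{\kappa h_\tau}.
\]
The Cauchy--Schwarz inequality gives
$\bfD_{j,e}|\boldsymbol m(v)_{j,e}|^2\le\sum_\tau\kappa Y_\tau|v_{\tau,e}|^2$ and
$|\sum_\tau t_\tau|^2/\bfD_{j,e}\le\sum_\tau|t_\tau|^2/(\kappa Y_\tau)$ for any
numbers $t_\tau$. Summing over $j$ and $e$, we get
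$\|\boldsymbol m(v)\|_\bfT+\|\boldsymbol\alpha(v)\|_{\bfT^{-1}}\lesssim[v]_\Sigma$
for $v\in W$. The choice $v=u-y$ proves the first claim. The second one follows
in the same way, since $\bfB z=\boldsymbol m(z)$ and
$\overline{\bxi_{j,e}}=\sum_\tau\big(a_\tau(\varphi_e,z)-(\varphi_e,\psi)_\tau\big)$.
\epf

On a fixed partition, $[v]_\Sigma^2$ can be as large as $\|v\|^2/(\kappa h)$. This
reflects the mesh dependence of the local method, and it disappears on average.
Fix $H>0$ and a point $x_\tau$ in each element. Draw $\sigma$ uniformly in
$[0,H)^3$, and group together the elements whose points $x_\tau$ lie in the same
half-open cube of the grid $\sigma+H\mathbb Z^3$. We call this the
\emph{random partition of step $H$}. The mesh itself is not moved.

\begin{lem}\label{lem:shift}
For every $v\in W$ that does not depend on $\sigma$, we have
$\EE[v]_\Sigma^2\lesssim\|v\|^2/(\kappa H)$.
\end{lem}
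\pf
If $\tau\in\Tri_\Sigma$, then $\tau$ shares an edge with an element $\tau'$
assigned to another cube. A plane of the grid then passes within distance
$h_\tau+h_{\tau'}\lesssim h_\tau$ of $x_\tau$. This event has probability
$\lesssim h_\tau/H$, which cancels the weight $1/h_\tau$.
\epf

\subsection{Convergence on a single partition}

\begin{thm}\label{thm:single}
Let $y,\psi\in W$ be given, and let $z$ solve \eqref{adjoint}. Run \textsc{gmres}
from $\bp^0=\bp(y)$ on the random partition of step $H$, with a local
transmission matrix. Then for all $n\ge0$,
\begin{align}
\EE\,\Pow(u-u^n)&\lesssim\frac{\|u-y\|^2}{\kappa H(n+1)},\label{rate1}\\
\EE\,|(u-u^n,\psi)|&\lesssim\frac{\|u-y\|\,(\|z\|+\|\psi\|)}{\kappa H(n+1)}.\label{rate2}
\end{align}
\end{thm}
\pf
Lemmas \ref{lem:layer} and \ref{lem:shift} give
$\EE\|\be^0\|_\bfT^2\lesssim\|u-y\|^2/(\kappa H)$, so \eqref{rate1} follows from
Lemma~\ref{lem:gmres}. They also give
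$\EE(\|\bfB z\|_\bfT^2+\|\bxi\|_{\bfT^{-1}}^2)\lesssim(\|z\|^2+\|\psi\|^2)/(\kappa H)$.
Estimate \eqref{rate2} follows from Lemmas \ref{lem:gmres} and \ref{lem:output}
and the Cauchy--Schwarz inequality in $\sigma$.
\epf

The ratio $t_u=\|u\|^2/(\kappa\Pow(u))$ of stored energy to dissipated power is
the dwell time of the solution. For $y=0$, estimate \eqref{rate1} says that the
relative mean-square error on the outgoing and absorbed field is $O(t_u/(Hn))$.
Resonances that the source does not excite play no role in it.

\subsection{Geometric convergence}
To control the whole field, we add a small absorption and compensate for it in
the right-hand side.

\paragraph{Restarted algorithm.}
Choose $s>0$, an integer $n$ and $y_0\in W$. For $k=0,1,2,\dots$ do the following.
\begin{enumerate}
\item Draw a random partition of step $H$, independently of the previous ones.
\item On this partition, with a local transmission matrix, form the skeleton
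equation of the problem
\begin{equation}\label{shifted}
\tilde u\in V,\qquad a(\tilde u,v)-\imath s(\tilde u,v)=\ell(v)-\imath s(y_k,v)
\quad\forall v\in V.
\end{equation}
\item Apply $n$ iterations of \textsc{gmres}, started from the guess $\bp(y_k)$
for this problem. Let $y_{k+1}$ be the resulting volume field.
\end{enumerate}
The fields $y_k$ are discontinuous across the old interfaces, and they need not
be made conforming.

\begin{thm}\label{thm:geom}
There is a constant $C$, depending only on $C_0$, with the following property. If
\[
0<s\le\min(1,\beta/4)\qquad\text{and}\qquad n+1\ge\frac{C}{s\kappa H},
\]
then for every source and every $y_0\in W$, the restarted algorithm satisfies
\[
\EE\|u-y_k\|^2\le2^{-k}\|u-y_0\|^2\qquad\forall k\ge0 .
\]
\end{thm}
\pf
We condition on $y_k$. The form in \eqref{shifted} has inf-sup constant at least
$\beta-s$, and
$a(\tilde u-u,v)-\imath s(\tilde u-u,v)=-\imath s(y_k-u,v)$ for $v\in V$. Hence
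\[
\|\tilde u-u\|\le\frac{s}{\beta-s}\|u-y_k\|\le\tfrac13\|u-y_k\|,
\qquad\|\tilde u-y_k\|\le\tfrac43\|u-y_k\| .
\]
This form has the coefficients $\nu-\imath s\nu_\tau$ and
$\epsilon+\imath s\epsilon_\tau$. They are passive and satisfy \eqref{hyp} with
$C_0+1$ in place of $C_0$. Its dissipated power is $\Pow(v)+s\|v\|^2$. Neither
$\tilde u$ nor $y_k$ depends on the new partition, so \eqref{rate1} applies and
gives
\[
\EE\|\tilde u-y_{k+1}\|^2\le\frac{C_1\|\tilde u-y_k\|^2}{s\kappa H(n+1)}
\le\tfrac19\|u-y_k\|^2
\]
as soon as $C\ge16C_1$, where $C_1$ depends only on $C_0$. By Minkowski's
inequality, $\EE\|u-y_{k+1}\|^2\le\frac49\|u-y_k\|^2$. The result follows by
induction.
\epf

Suppose that $\beta\ge c/(\kappa L)$ with $L=\operatorname{diam}\Omega\ge H$. This
is the scaling expected of non-trapping problems, see \cite{CMS} for the
continuous setting. With $s$ of order $1/(\kappa L)$, a relative accuracy $\eta$
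is then reached in $O((L/H)\log(1/\eta))$ iterations. For $\bfT=\bfD$, an
iteration only carries information to adjacent subdomains, so the factor $L/H$
cannot be avoided when the field has to cross the domain.

The algorithm has two costs. It needs a lower bound on $\beta$, and it needs local
factorizations for $O(\log(1/\eta))$ partitions. These factorizations do not
depend on the source and can be computed in advance.

\section{Trapping media}\label{sec:trap}

In a trapping medium, $\beta$ can be arbitrarily small and the dwell time
arbitrarily large. We now show that typical incident fields are not affected.

Throughout this section, $\kappa$ is uniformly distributed in
$[\kappa_0,2\kappa_0]$. The coefficients and the mesh do not depend on $\kappa$,
and \eqref{hyp} holds on the whole band with $\nu_\tau=\epsilon_\tau=1$. The domain
$\Omega$ is convex, has diameter $L\ge1/\kappa_0$ and contains a ball of radius
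$L/C_0$. We make no assumption on $\beta$. For $U\subset\overline\Omega$, let
$\cov(U)$ be the least number of balls of radius $1/\kappa_0$ that cover $U$.

\subsection{Random incident fields}
We take $\ell(v)=\int_{\partial\Omega}(\kappa\gamma)^{1/2}g\cdot\bar v_T$, and we
build $\bff$ by restricting this integral to each subdomain. The tangential field
$g$ is random. Writing $\EE_\kappa$ for the expectation at fixed $\kappa$, we
assume that
\begin{equation}\label{diffuse}
\EE_\kappa\|g\|_{L^2(\partial\Omega)}^2\le1,\qquad
\EE_\kappa\Big|\int_{\partial\Omega}g\cdot\bar\phi\,\Big|^2
\le\Lambda\|\phi\|^2_{L^2(\partial\Omega)}\quad\forall\phi\in L^2(\partial\Omega)^3 .
\end{equation}
The relation $\Pow(u)=-\im\ell(u)$ gives $\Pow(u)\le\|g\|^2_{L^2(\partial\Omega)}$.
The scattering data are contained in the outgoing trace
$g+2\imath(\kappa\gamma)^{1/2}u_T$. In a lossless medium it has the same norm as
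$g$, and in all cases its squared error is at most $4\Pow(u-u^n)$.

\paragraph{Plane waves.}
For $\gamma=1$, a suitably normalized plane wave of direction $\theta$ gives
$g(x)=|\partial\Omega|^{-1/2}g_Fe^{\imath\kappa\theta\cdot x}$ on each face $F$ of
the polyhedron $\Omega$. The vectors $g_F$ depend on $\theta$ and on the
polarization, and $|g_F|\le1$. Project the sphere on the plane of $F$, whose normal
is $n_F$. Plancherel's identity gives
\[
\int_{\mathbb S^2}\Big|\int_Fe^{\imath\kappa\theta\cdot x}\bar\phi\,\Big|^2
|\theta\cdot n_F|\,d\theta\le\frac{8\pi^2}{\kappa^2}\|\phi\|^2_{L^2(F)} .
\]
Draw $\theta$ with a density proportional to $\min_F|\theta\cdot n_F|$, which is
positive almost everywhere. Then \eqref{diffuse} holds with
$\Lambda=C_\Omega(\kappa_0L)^{-2}$, where $C_\Omega$ depends only on the shape of
$\Omega$.

\subsection{Equipartition of energy}
Our aim is to show that each ball of one wavelength holds, on average, an energy
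$O(\Lambda)$. In the next two lemmas we dilate space so that $\kappa_0=1$. Then
$h_\tau\le1/2$, and the energy norms for $\kappa\in[1,2]$ are uniformly
equivalent. We start with a single degree of freedom.

\begin{lem}\label{lem:sum}
Problem \eqref{pb} is uniquely solvable except for finitely many $\kappa$. If
$\phi$ is a linear form on $V$ that does not depend on $\kappa$ and satisfies
$|\phi(v)|\lesssim\|v\|$, then $\EE|\phi(u)|^2\lesssim\Lambda$.
\end{lem}
\pf
Let $a_\omega$ be the form $a$ with $\kappa$ replaced by
$\omega=|\omega|e^{\imath\vartheta}$, $0\le\vartheta\le\pi/2$. Let
$\bfA_\Omega(\omega)$ be its matrix on $V$. Passivity and \eqref{hyp} give
\begin{equation}\label{herglotz}
-\im\frac{a_\omega(v,v)}{\omega}\ge\frac{\sin\vartheta}{C_0}
\Big(\frac{\|\curl v\|_{L^2}^2}{|\omega|}+|\omega|\,\|v\|_{L^2}^2\Big)
+\int_{\partial\Omega}\gamma|v_T|^2 .
\end{equation}
So $\bfA_\Omega(\omega)$ is invertible in the open quadrant. Its determinant is
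therefore a nonzero polynomial, which proves the first claim.

Write $\phi(v)=\boldsymbol\phi^*v$, and set
$v_\omega=(\bfA_\Omega(\omega)^*)^{-1}\boldsymbol\phi$. The function
\[
F(\omega)=\im\big(\omega\,\boldsymbol\phi^*\bfA_\Omega(\omega)^{-1}\boldsymbol\phi\big)
=-|\omega|^2\im\frac{a_\omega(v_\omega,v_\omega)}{\omega}
\]
is harmonic and nonnegative in the open quadrant. At $\omega=e^{\imath\pi/4}$ we
have $\|v_\omega\|^2\lesssim F(\omega)\le|\phi(v_\omega)|\lesssim\|v_\omega\|$, so
$F(e^{\imath\pi/4})\lesssim1$. The map $\omega\mapsto\omega^2$ sends the quadrant
onto the upper half-plane. A nonnegative harmonic function there dominates the
Poisson integral of its boundary values. Hence $\int_1^2F(\kappa)\,d\kappa\lesssim1$.
For real $\kappa$ we have $\phi(u)=\ell(v_\kappa)$, so \eqref{diffuse} and
\eqref{herglotz} give
\[
\EE_\kappa|\phi(u)|^2\le\Lambda\kappa\int_{\partial\Omega}\gamma|(v_\kappa)_T|^2
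\le\Lambda F(\kappa)/\kappa .
\]
It remains to integrate in $\kappa$.
\epf

We cannot sum this bound over a basis, whose size depends on the mesh. The next
lemma reduces the local energy to boundedly many linear forms. Its proof uses a
discrete cut-off. For a function $0\le\chi\le1$ with Lipschitz constant at most
$\kappa$, let $\chi\star v$ be obtained by multiplying each degree of freedom of
$v$ by the value of $\chi$ at the midpoint of the edge. Let $\chi_\tau$ be the
value of $\chi$ at any point of $\tau$. On $\tau$, the field $\chi\star v-\chi_\tau v$
has the degrees of freedom of $v$ multiplied by $O(\kappa h_\tau)$. By scaling,
for each face $G$ of $\tau$,
\begin{equation}\label{cutoff}
\begin{gathered}
\|\chi\star v\|_{L^2(\tau)}\lesssim\|v\|_{L^2(\tau)},\qquad
\|(\chi\star v)_T\|_{L^2(G)}\lesssim\|v_T\|_{L^2(G)},\\
\|\curl(\chi\star v)-\chi_\tau\curl v\|_{L^2(\tau)}\lesssim\kappa\|v\|_{L^2(\tau)} .
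\end{gathered}
\end{equation}

\begin{lem}\label{lem:local}
Let $x\in\overline\Omega$, $D_r=\Omega\cap B(x,r)$ and $0<\delta<1$. There are at
most $C_\delta$ linear forms $\phi_i$ on $V$, independent of $\kappa$, with
$|\phi_i(v)|\lesssim\|v\|$, such that the solution of \eqref{pb} satisfies
\[
\|u\|_{D_1}^2\le\delta\|u\|_{D_4}^2+C_\delta\Big(\sum_i|\phi_i(u)|^2+d^2\Big),
\qquad d^2=\int_{\partial\Omega\cap B(x,4)}\gamma|u_T|^2+|g|^2 .
\]
The constant $C_\delta$ depends only on $\delta$ and $C_0$.
\end{lem}
\pf
\emph{Decomposition.} The set $D=D_4$ is convex and contains a ball of radius
$\gtrsim1$. Put $N=\|u\|_D$. Write $u=\Phi+\nabla q$ on $D$, where $\nabla q$ is
the $L^2(D)$-orthogonal projection of $u$ onto gradients and $q$ has zero mean.
Then $\Phi$ is divergence free with zero normal trace. On a convex domain this
implies $\Phi\in H^1(D)^3$ and $\|\nabla\Phi\|_{L^2}\le\|\curl\Phi\|_{L^2}$, see
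\cite{Saranen} and \cite[Theorem 2.17]{ABDG}. The Poincar\'e constant of a convex
set is at most its diameter divided by $\pi$ \cite{Bebendorf}. Thus
$\|\Phi\|_{H^1(D)}+\|q\|_{H^1(D)}\lesssim N$.

Let $\Tri'$ be the set of elements that meet $B(x,3)$. These elements and their
neighbours lie in $\overline D$. The gradient of a field of $\mathcal N(\tau)$ is
antisymmetric, so on each of them
$|q|_{H^2(\tau)}\lesssim N_\tau:=|\Phi|_{H^1(\tau)}+\|\curl u\|_{L^2(\tau)}$. The
nodal interpolant $q_h$ of $q$ is therefore well defined on $\Tri'$. The edge
element field $\Phi_h=u-\nabla q_h$ satisfies $\curl\Phi_h=\curl u$ and
$\Phi_h-\Phi=\nabla(q-q_h)$. Standard interpolation estimates give
\begin{equation}\label{interp}
\|(\Phi_h-\Phi,\,q_h-q)\|_{L^2(\tau)}
+h_\tau^{1/2}\|(\Phi_h-\Phi,\,q_h-q)\|_{L^2(\partial\tau)}\lesssim h_\tau N_\tau .
\end{equation}
By the trace inequality on $D$, the $L^2$ norm of $(\Phi_h,q_h)$ on the faces of
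$\Tri'$ that lie in $\partial\Omega$ is $\lesssim N$.

\emph{Linear forms.} Let $Z$ be the $L^2$ norm of $(\Phi_h,q_h)$ on $\Tri'$, and
let $0<\rho<1$. There are $O(\rho^{-3})$ elements of $\Tri'$ with $h_\tau>\rho$.
On each of them, take the coordinates of $(\Phi_h,q_h)$ in an orthonormal basis.
Next cut $D$ into $O(\rho^{-3})$ convex pieces by a grid of step $\rho$, and take
the $L^2$-normalized means of $(\Phi,q)$ on each piece. This defines
$O(\rho^{-3})$ linear forms $\phi_i$, with $|\phi_i(u)|\lesssim N$. Their
construction does not use the equation. By \eqref{interp} on the small elements
and the Poincar\'e inequality on the pieces,
\begin{equation}\label{Z}
Z\lesssim\rho N+\Big(\sum_i|\phi_i(u)|^2\Big)^{1/2}.
\end{equation}

\emph{Testing.} Let $\chi$ be $1$-Lipschitz, equal to $1$ on $B(x,2)$ and to $0$
outside $B(x,3)$. Let $I_h$ be nodal interpolation. The fields
$w_1=\chi\star\Phi_h$ and $w_2=\nabla I_h(\chi q_h)$ extend by zero to elements of
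$V$. Testing \eqref{pb} with $w_1$ and using \eqref{cutoff}, we obtain
\[
\sum_\tau\chi_\tau\re\int_\tau\nu\curl u\cdot\curl\bar u\lesssim NZ+dN .
\]
We have $\curl w_2=0$ and
$w_2-\chi_\tau u=\nabla I_h((\chi-\chi_\tau)q_h)-\chi_\tau\Phi_h$ on $\tau$. The
$L^2(\tau)$ norm of this difference is $\lesssim\|(\Phi_h,q_h)\|_{L^2(\tau)}$, and
the same bound holds for its tangential trace on each face. In particular
$\|\gamma^{1/2}(w_2)_T\|_{L^2(\partial\Omega)}\lesssim d+N$. Testing with $w_2$ gives
\[
\sum_\tau\chi_\tau\re\int_\tau\epsilon u\cdot\bar u\lesssim NZ+d(N+d).
\]
All the $\chi_\tau$ are nonnegative, and they equal $1$ on the elements that meet
$D_1$. Hence $\|u\|_{D_1}^2\lesssim NZ+dN+d^2$. We insert \eqref{Z}, choose $\rho$
small and apply Young's inequality.
\epf

\begin{prop}\label{prop:equi}
For every measurable $U\subset\overline\Omega$, we have
$\EE\|u\|_U^2\lesssim1+\Lambda\cov(U)$.
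\end{prop}
\pf
We may assume $\kappa_0=1$. Let $\mathcal X$ be a maximal $1$-separated subset of
$\overline\Omega$, so that the balls $B(x,1)$, $x\in\mathcal X$, cover
$\overline\Omega$. Put $E_x=\EE\|u\|^2_{\Omega\cap B(x,1)}$. This number is finite,
by Lemma~\ref{lem:sum} applied to a basis. Let $b_x$ be the expectation of the
quantity $d^2$ of Lemma~\ref{lem:local} at $x$. Then $\sum_xb_x\lesssim1$, because
$\Pow(u)\le\|g\|_{L^2(\partial\Omega)}^2$.

Each $x\in\mathcal X$ has at most $n_0$ points of $\mathcal X$ within distance $5$,
where $n_0$ is an absolute constant. Lemmas \ref{lem:sum} and \ref{lem:local} with
$\delta=1/(2n_0)$ give
\[
E_x\le\delta\sum_{|x'-x|\le5}E_{x'}+C(\Lambda+b_x).
\]
The matrix acting on $(E_x)$ in the right-hand side is symmetric and nonnegative,
with row sums at most $1/2$. Its Neumann series has row and column sums at most
$2$. Therefore
$\sum_{x\in\mathcal X'}E_x\le2C(\Lambda\,\#\mathcal X'+\sum_xb_x)$ for every
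$\mathcal X'\subset\mathcal X$. Take for $\mathcal X'$ the points whose ball meets
$U$. There are $\lesssim\cov(U)$ of them.
\epf

\subsection{Convergence of the two methods}

\begin{thm}\label{thm:trap}
Under the assumptions of this section, the following bounds hold for all $n\ge0$.
\begin{itemize}
\item[i)] On any fixed partition, with a nonlocal transmission matrix and $\bp^0=0$,
\[
\EE\,\Pow(u-u^n)\lesssim\frac{1+\Lambda\cov(\Sigma)}{n+1}.
\]
\item[ii)] On a random partition of step $H$, independent of $(\kappa,g)$, with a
local transmission matrix and $\bp^0=\bp(0)$,
\[
\EE\,\Pow(u-u^n)\lesssim\frac{1+\Lambda(\kappa_0L)^3}{\kappa_0H(n+1)}.
\]
\end{itemize}
\end{thm}
\pf
Statement ii) follows from \eqref{rate1} and Proposition~\ref{prop:equi} with
$U=\Omega$.

For i), let $\chi=\max(0,1-\kappa\operatorname{dist}(\cdot,\Sigma))$, and let $U$ be
the set of points of $\overline\Omega$ within distance $2/\kappa_0$ of $\Sigma$.
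For $w\in V_\oplus$, the field $\chi\star w$ is supported in $U$ and has the same
skeleton unknowns as $w$. By \eqref{cutoff}, $\tn{\chi\star w}\lesssim\tn w$. Put
$R=\|u\|_U+\|g\|_{L^2(\partial\Omega)}$. Using \eqref{cutoff} and the bound on
$\Pow(u)$, we get $\|\bfB u\|_\bfT\lesssim\tn{\chi\star u}\lesssim R$.

Now let $\bx\in X$, and choose $w\in V_\oplus$ with $\bfB w=\bx$ and
$\tn w\lesssim\|\bx\|_\bfT$. The vector $\bfA u-\bff$ vanishes off the skeleton, so
\[
|\bx^*\bfB(\bfA u-\bff)|=|a(u,\chi\star w)-\ell(\chi\star w)|\lesssim R\,\|\bx\|_\bfT .
\]
Thus $\|\bfB(\bfA u-\bff)\|_{\bfT^{-1}}\lesssim R$, and \eqref{pstar} gives
$\|\bp_\star\|_\bfT\lesssim R$. Since $\cov(U)\lesssim\cov(\Sigma)$, we conclude by
Lemma~\ref{lem:gmres} and Proposition~\ref{prop:equi}.
\epf

Consider the plane waves above, and let $H=L\,\mJ^{-1/3}\ge1/\kappa_0$. In case i),
suppose that the boundary of each subdomain is covered by $O((\kappa_0H)^2)$ balls
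of radius $1/\kappa_0$. It may be arbitrarily jagged below that scale. Then
$\cov(\Sigma)=O((\kappa_0L)^2\mJ^{1/3})$, and in both cases
\begin{equation}\label{final}
\EE\,\Pow(u-u^n)\le C\,\frac{\mJ^{1/3}}{n+1}.
\end{equation}
The constant depends on $C_0$, on the shape of $\Omega$ and on this covering
constant. It does not depend on the frequency, the mesh size or the geometry of
the medium. By Markov's inequality, $O(\mJ^{1/3}/(\delta\eta^2))$ iterations give
the outgoing trace to accuracy $\eta$, outside a set of frequencies and directions
of probability $\delta$. This agrees with the growth in $\mJ$ reported in
\cite[\S6.3]{CCP}. Estimate \eqref{final} says nothing about the field inside a
lossless cavity, nor about a prescribed frequency and direction.

\section{Sharpness of the algebraic rate}\label{sec:sharp}

We finally show that \eqref{rate1} cannot be improved, even in vacuum and long
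after the iteration has crossed the domain. In particular, no geometric rate
holds uniformly on a single random partition. We need a qualitative stability
result.

\begin{lem}\label{lem:box}
Let $\Omega$ be a box, $\nu=\epsilon=1$, and fix $\kappa$. Let $\gamma$ be constant
on each face of the box and positive on at least one. There is $C>0$ such that
$\tn w\le C\sup_{v\in V}|a(w,v)|/\tn v$ for all $w\in V$, on all sufficiently fine
meshes with shape-regularity constant at most $C_0$.
\end{lem}
\pf
Otherwise there are $w_h$, with $h\to0$, such that $\tn{w_h}=1$ and $a(w_h,\cdot)$
tends to $0$ in the dual norm. The imaginary part of $a(w_h,w_h)$ shows that
$\gamma^{1/2}(w_h)_T\to0$ in $L^2(\partial\Omega)$. Any weak limit thus solves the
homogeneous equation with zero Cauchy data on a face. Its extension by zero across
that face is an analytic solution, so the limit vanishes.

Decompose $w_h=\Phi_h+\nabla q_h$ on $\Omega$ as in the proof of
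Lemma~\ref{lem:local}. By Rellich's theorem and \eqref{interp}, $\Phi_h\to0$ in
$L^2(\Omega)$, and $\tn{\Phi_h}$ is bounded. Testing with $\Phi_h$ gives
$\curl w_h\to0$. The real part of $a(w_h,w_h)$ then gives $w_h\to0$ in
$L^2(\Omega)$. This contradicts $\tn{w_h}=1$.
\epf

\begin{prop}\label{prop:sharp}
Let $n\ge L\ge1$ be integers, $\Omega=(0,L)\times(0,1/4)^2$, $\nu=\epsilon=1$ and
$H=1$, and let $\bfT$ be the matrix of Despr\'es. There are a wavenumber, an
admittance $0\le\gamma\le1$, a nonzero source and a mesh, satisfying our
assumptions with an absolute constant $C_0$, such that \textsc{gmres} started from
$\bp(0)$ on the random partition satisfies
\[
\EE\,\Pow(u-u^n)\ge\frac{\|u\|^2}{100\,\kappa Hn}.
\]
\end{prop}
\pf
Put $k_0=\lfloor n/(2L)\rfloor$ and $\varrho=((k_0+1)/(k_0+2))^{1/2}$. Then
$\varrho^{2k_0}>1/e$, so we can fix $N\ge n$ with
$\varrho^{2k_0}-\varrho^{2N}\ge1/3$. We take $\gamma=(1-\varrho)/(1+\varrho)$ on the
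face $\{x_1=0\}$, which carries the source, and $\gamma=0$ elsewhere. We mesh
$\Omega$ by Kuhn's subdivision of a cubic grid, and take for $x_\tau$ the lowest
corner of the small cube that contains $\tau$.

With probability $9/16$, no plane of the random grid parallel to the $x_1$ axis
meets $\overline\Omega$. Fix such a $\sigma$, with $\sigma_1\neq0$. On fine meshes the
subdomains are then $L+1$ slabs, $\bfPi$ swaps the two sides of each interface, and
$\bp(0)=0$.

\emph{The continuous problem.} Consider the fields
$\kappa^{-2}\curl(f(x_1)\sin(\xi x_2)\hat x_3)$, where $\xi\in4\pi\mathbb N$, $\xi>0$, and
\[
f=f_+e^{\imath\zeta x_1}+f_-e^{-\imath\zeta x_1},\qquad\zeta=(\kappa^2-\xi^2)^{1/2}.
\]
They solve Maxwell's equations with the natural condition on the lateral faces, and
different values of $\xi$ are decoupled and orthogonal. At an end of a slab with
outward normal $\pm\hat x_1$, the incoming trace $\bp$ and the outgoing trace
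$\bfS\bp$ are $\kappa^{-1}(\pm f+\imath f'/\kappa)$ and
$\kappa^{-1}(\pm f-\imath f'/\kappa)$ times $\sin(\xi x_2)\hat x_2$.

Let $\kappa\to\infty$, and choose $N$ modes $\xi_m=O(\kappa^{1/2})$ such that
$e^{2\imath\zeta_mL}\to z_m:=e^{2\imath\pi m/N}$. This is possible because, in this
range, consecutive values of $\zeta$ differ by $O(\kappa^{-1/2})$. We excite these
modes with equal amplitudes. Since $\zeta_m/\kappa\to1$, the interfaces become
reflectionless. The end $x_1=L$ has reflection coefficient $-1$ for $f$, and that of
the end $x_1=0$ tends to $-\varrho$.

Each mode has $2L$ skeleton unknowns, which we number along a round trip. After a
common normalization and a change of their phases, $\bfK=-\bfPi\bfS$ and $\bb$ converge
on mode $m$ to
\[
\bfK\mathbf 1_i=\mathbf 1_{i+1}\quad(i<2L),\qquad
\bfK\mathbf 1_{2L}=\varrho z_m\mathbf 1_1,\qquad\bb=\mathbf 1_1,
\]
where $(\mathbf 1_i)$ is an orthonormal basis. The formulas for the traces also
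give $\kappa\|\bp_\star\|_\bfT^2/\|u\|^2\to2$.

\emph{The limit system.} Every component of $\bp_\star$ on mode $m$ equals
$(1-\varrho z_m)^{-1}=(1-\varrho^N)^{-1}\sum_{k<N}\varrho^kz_m^k$. For a vector in the
span of $\bb,\dots,\bfK^{n-1}\bb$, the component $2L$ is a polynomial in $z_m$ of
degree less than $k_0$. By \eqref{energy} and the discrete Parseval identity,
\[
\frac{4\Pow(u-u^n)}{\|\bp_\star\|_\bfT^2}
=\frac{(1-\varrho^2)\sum_m|\be^n_{m,2L}|^2}{\|\bp_\star\|_\bfT^2}
\ge\frac{(1-\varrho^2)\sum_{k_0\le k<N}\varrho^{2k}}{2L\sum_{k<N}\varrho^{2k}}
\ge\frac1{6L(k_0+2)}\ge\frac1{15n}.
\]
The limit matrix $\bfK$ has $2LN$ distinct eigenvalues and $\bb$ is cyclic for it. The
first $n$ Krylov vectors are therefore independent, and the \textsc{gmres} iterate
depends continuously on the system near this limit. For the continuous problem we
deduce that $\liminf_{\kappa\to\infty}\kappa\Pow(u-u^n)/\|u\|^2\ge1/(30n)$.

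\emph{Discretization.} Fix a large $\kappa$ and let $h\to0$. We apply
Lemma~\ref{lem:box} to $\Omega$ and to each slab, with admittance $1$ on the
interfaces. The widths of the two end slabs vary by $O(h)$. After a dilation in $x_1$,
this is a perturbation of the form that tends to $0$ in norm. The modal solutions are
smooth, so the global and local discrete solutions converge to them in the norm
$\tn{\cdot}$ of each problem. This remains true under perturbations of the impedance
data that tend to $0$ in $L^2$. By induction, the discrete Krylov vectors converge in
$L^2$ on the interfaces. Hence so does the \textsc{gmres} iterate, and $\Pow(u-u^n)$
and $\|u\|$ converge to their continuous values.

The source and the admittance do not depend on $\sigma$. Fatou's lemma, applied in $h$
and then in $\kappa$, bounds the iterated lower limit of
$\kappa\,\EE\,\Pow(u-u^n)/\|u\|^2$ from below by $\frac9{16}\cdot\frac1{30n}>\frac1{100n}$.
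\epf

\begin{thebibliography}{99}\small

\bibitem{ABDG} C.~Amrouche, C.~Bernardi, M.~Dauge and V.~Girault. Vector potentials in
three-dimensional non-smooth domains. \emph{Math. Methods Appl. Sci.} 21, 1998.

\bibitem{BL} S.~M.~Barnett and R.~Loudon. Sum rule for modified spontaneous emission
rates. \emph{Phys. Rev. Lett.} 77, 1996.

\bibitem{Bebendorf} M.~Bebendorf. A note on the Poincar\'e inequality for convex
domains. \emph{Z. Anal. Anwend.} 22, 2003.

\bibitem{BF} S.~Blanco and R.~Fournier. An invariance property of diffusive random
walks. \emph{Europhys. Lett.} 61, 2003.

\bibitem{CGSY} L.~Cen, S.~Gong, E.~A.~Spence and Y.~Yu. Convergence of parallel
overlapping domain decomposition methods with impedance boundary conditions for
time-harmonic Maxwell equations in heterogeneous media. arXiv:2606.04982, 2026.

\bibitem{CMS} T.~Chaumont-Frelet, A.~Moiola and E.~A.~Spence. Explicit bounds for the
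high-frequency time-harmonic Maxwell equations in heterogeneous media.
arXiv:2301.07092, 2023.

\bibitem{Claeys21} X.~Claeys. Non-local variant of the optimised Schwarz method for
arbitrary non-overlapping subdomain partitions. \emph{ESAIM Math. Model. Numer. Anal.}
55, 2021.

\bibitem{Claeys26} X.~Claeys. Coarse space preconditioning for Generalized Optimized
Schwarz Methods. Part I: continuous case. arXiv:2608.08505, 2026.

\bibitem{CCP} X.~Claeys, F.~Collino and E.~Parolin. Nonlocal Optimized Schwarz Methods
for time-harmonic electromagnetics. arXiv:2108.11352, 2021.

\bibitem{CP} X.~Claeys and E.~Parolin. Robust treatment of cross-points in optimized
Schwarz methods. \emph{Numer. Math.} 151, 2022.

\bibitem{CGJ} F.~Collino, S.~Ghanemi and P.~Joly. Domain decomposition method for
harmonic wave propagation: a general presentation. \emph{Comput. Methods Appl. Mech.
Engrg.} 184, 2000.

\bibitem{CJL} F.~Collino, P.~Joly and M.~Lecouvez. Exponentially convergent non
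overlapping domain decomposition methods for the Helmholtz equation. \emph{ESAIM Math.
Model. Numer. Anal.} 54, 2020.

\bibitem{Despres} B.~Despr\'es. \emph{M\'ethodes de d\'ecomposition de domaine pour les
probl\`emes de propagation d'ondes en r\'egime harmonique}. PhD thesis, Universit\'e
Paris IX, 1991.

\bibitem{DJR} B.~Despr\'es, P.~Joly and J.~E.~Roberts. A domain decomposition method for
the harmonic Maxwell equations. In \emph{Iterative Methods in Linear Algebra},
North-Holland, 1992.

\bibitem{EVO} Y.~A.~Erlangga, C.~Vuik and C.~W.~Oosterlee. On a class of preconditioners
for solving the Helmholtz equation. \emph{Appl. Numer. Math.} 50, 2004.

\bibitem{GGGLS2} J.~Galkowski, S.~Gong, I.~G.~Graham, D.~Lafontaine and E.~A.~Spence.
Convergence of overlapping domain decomposition methods with PML transmission conditions
applied to nontrapping Helmholtz problems. arXiv:2404.02156, 2024.

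\bibitem{GGS} M.~J.~Gander, I.~G.~Graham and E.~A.~Spence. Applying GMRES to the
Helmholtz equation with shifted Laplacian preconditioning: what is the largest shift for
which wavenumber-independent convergence is guaranteed? \emph{Numer. Math.} 131, 2015.

\bibitem{GGGLS1} S.~Gong, M.~J.~Gander, I.~G.~Graham, D.~Lafontaine and E.~A.~Spence.
Convergence of parallel overlapping domain decomposition methods for the Helmholtz
equation. \emph{Numer. Math.} 152, 2022.

\bibitem{GSZ} I.~G.~Graham, E.~A.~Spence and J.~Zou. Domain decomposition with local
impedance conditions for the Helmholtz equation with absorption. \emph{SIAM J. Numer.
Anal.} 58, 2020.

\bibitem{HM} D.~S.~Hochbaum and W.~Maass. Approximation schemes for covering and packing
problems in image processing and VLSI. \emph{J. ACM} 32, 1985.

\bibitem{LSW} D.~Lafontaine, E.~A.~Spence and J.~Wunsch. For most frequencies, strong
trapping has a weak effect in frequency-domain scattering. \emph{Comm. Pure Appl. Math.}
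74, 2021.

\bibitem{Lieder} F.~Lieder. On the convergence rate of the Halpern-iteration.
\emph{Optim. Lett.} 15, 2021.

\bibitem{MGSS} P.~Marchand, J.~Galkowski, A.~Spence and E.~A.~Spence. Applying GMRES to
the Helmholtz equation with strong trapping: how does the number of iterations depend on
the frequency? arXiv:2102.05367, 2021.

\bibitem{Pechstein} C.~Pechstein. A unified theory of non-overlapping Robin-Schwarz
methods -- continuous and discrete, including cross points. arXiv:2204.03436, 2022.

\bibitem{Pierrat} R.~Pierrat, P.~Ambichl, S.~Gigan, A.~Haber, R.~Carminati and S.~Rotter.
Invariance property of wave scattering through disordered media. \emph{Proc. Natl. Acad.
Sci. USA} 111, 2014.

\bibitem{Saranen} J.~Saranen. On an inequality of Friedrichs. \emph{Math. Scand.} 51, 1982.

\bibitem{Stolk} C.~C.~Stolk. An improved sweeping domain decomposition preconditioner for
the Helmholtz equation. arXiv:1412.0464, 2014.

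\bibitem{Xie} Y.~Xie, Y.~Yu, S.~Gong, I.~G.~Graham and C.-S.~Zhang. Massively parallel
Schwarz methods for the high-frequency Helmholtz equation with $\mathcal O(k)$
convergence. arXiv:2611.01075, 2026.

\end{thebibliography}

\end{document}
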